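\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{\textbf{An elementary proof of the existence of minimal propagating terraces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giletti and Matano proved that, if two ordered steady states of a spatially periodic reaction-diffusion equation on the line are linked by a finite chain of traveling waves, then they are linked by a minimal propagating terrace, whose components are steeper than all entire solutions. We give a short and self-contained proof of this theorem, under the same hypotheses and with zero speeds allowed. It uses only the maximum principle and the standard parabolic estimates, and no zero number theory. All the platforms are identified at once, and a single inequality orders the speeds, whatever their signs.
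\end{abstract}

\section{Introduction}\label{sec:intro}

This paper deals with the scalar equation
\begin{equation}\tag{$E$}\label{E}
\partial_t u = \partial_x (a(x)\partial_x u) + f(x,u), \qquad x\in\R,
\end{equation}
whose coefficients satisfy, for some period $L>0$,
\begin{equation}\label{hyp}
\begin{array}{c}
0<a\in C^2(\R), \qquad f\in C^1(\R^2), \qquad f(x,0)\equiv 0,\vspace{3pt}\\
a(x+L)\equiv a(x), \qquad f(x+L,u)\equiv f(x,u).
\end{array}
\end{equation}
The word \emph{periodic} will always mean $L$-periodic in $x$. We are given a positive periodic stationary solution $p$ of \eqref{E}, and we make no other hypothesis. As in~\cite{GM}, the dynamics under study takes place between $0$ and $p$: \emph{all solutions below, traveling waves included, satisfy $0\le u\le p$}. A solution is \emph{entire} if it is defined for all $t\in\R$.

In general no single front joins $0$ to $p$, and the transition takes place through a stack of fronts, the lower ones moving at least as fast as the upper ones. Such stacks were found by Fife and McLeod~\cite{FM} for homogeneous equations. They were studied in periodic media, under the name of propagating terraces, by Ducrot, Giletti and Matano~\cite{DGM}. Our aim is to give a simpler proof of the general existence theorem of Giletti and Matano~\cite{GM}.

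\subsection{Waves, terraces and steepness: some definitions}

The following notions are those of~\cite{GM}. Let $q<q'$ be periodic stationary solutions. A \textbf{pulsating traveling wave} (a wave, for short) connecting $q$ to $q'$ with speed $c\in\R$ is an entire solution of the form $U(t,x)=\Phi(x-ct,x)$, where $\Phi(\xi,x)$ is periodic in $x$ and
$$\Phi(+\infty,x)=q(x),\qquad \Phi(-\infty,x)=q'(x),\qquad\mbox{uniformly in } x.$$

\begin{definition}\label{def:terrace}
A \textbf{decomposition} between $0$ and $p$ is a finite chain
$$p=p_0>p_1>\dots>p_N=0$$
of periodic stationary solutions such that, for $1\le k\le N$, some wave $U_k$ connects $p_k$ to $p_{k-1}$. If the speeds of these waves satisfy $c_1\le\dots\le c_N$, then $((p_k)_k,(U_k)_k)$ is called a \textbf{propagating terrace} connecting $0$ to $p$, with \textbf{platforms} $p_k$.
\end{definition}

\begin{definition}\label{def:steep}
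An entire solution $u$ is \textbf{steeper than} an entire solution $v$ if, whenever $u(t_1,x_1)=v(t_2,x_1)$, the difference $u(t_1,\cdot)-v(t_2,\cdot)$ is nonnegative on $(-\infty,x_1]$ and nonpositive on $[x_1,+\infty)$.
\end{definition}

\begin{definition}\label{def:minimal}
A terrace connecting $0$ to $p$ is \textbf{minimal} if each $U_k$ is steeper than all waves connecting $p_k$ to $p_{k-1}$, and each $p_k$ is a platform of every terrace connecting $0$ to $p$.
\end{definition}

\subsection{Main result}

We prove the following statement, which is Theorem~1.8 of~\cite{GM}.

\begin{theorem}[Giletti and Matano]\label{th:main}
Under the above hypotheses, each of the following assertions implies the other two.
\begin{enumerate}[$(1)$]
\item Equation \eqref{E} has a decomposition between $0$ and $p$.
\item It has a propagating terrace connecting $0$ to $p$.
\item It has a minimal propagating terrace connecting $0$ to $p$, all of whose platforms and waves are steeper than every entire solution between $0$ and $p$.
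\end{enumerate}
\end{theorem}

Only $(1)\Rightarrow(3)$ requires a proof. We will also see that the platforms in~$(3)$ belong to every decomposition, which is Corollary~1.9 of~\cite{GM}. The convergence and uniqueness theorems of~\cite{GM} are separate results, and we do not discuss them.

The proof in~\cite{GM} develops that of~\cite{DGM}, and ultimately an idea of Kolmogorov, Petrovsky and Piskunov~\cite{KPP}. It follows one solution with a Heaviside type datum, whose steepness is controlled by zero number theory~\cite{Angenent,Matano}. A stationary limit is first extracted in the fixed frame. The waves below it are then built by induction, from the first times at which a level is reached at the points $nL$, with two cases according to whether the increments of these times converge or diverge. A second induction gives the waves above it, and the three pieces are glued together. The same scheme is used in~\cite{DM} for time-periodic equations. Other constructions, which rest on monotone iterations~\cite{FZ,GR}, require stability assumptions and do not give the steepness in~$(3)$. A survey of these methods can be found in~\cite{G}.

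Our proof is simpler in three respects.
\begin{itemize}
\item Zero number theory is not used. We only need to know that one sign pattern cannot be created, and this follows from looking at the maximum of a product of two values of the solution (Lemma~\ref{lem:two-point}).
\item There is no induction and there are no hitting times. The platforms are defined at the outset as the steepest entire solutions that are periodic, and a wave is then found directly in each gap (Lemmas~\ref{lem:platforms} and~\ref{lem:wave}).
\item The terrace is not split into left-moving, standing and right-moving parts. One inequality compares any two speeds (Lemma~\ref{lem:speeds}).
\end{itemize}

Several ingredients are borrowed, although we prove all of them. The construction of a steepest entire solution through a given point, by shifting the initial datum, is due to Nadin~\cite{Nadin}, as is the word ``critical''. That steepest solutions are ordered and monotone in time, and that two of them coincide as soon as they meet, is the basic mechanism of~\cite{DGM,Nadin}. The waves of a decomposition already serve in~\cite{GM} to exclude periodic limits. The alternative between moving and stationary critical waves is described in~\cite[Section~6]{GM}, where it is not used to prove existence; see also~\cite{DLX} for ordered families of bistable fronts. Finally, the statement of Lemma~\ref{lem:two-point}\,$(i)$ is a classical special case of Sturm's theorem. Its proof uses the familiar device of doubling the space variable, with a zero condition on the diagonal in the spirit of Karlin and McGregor~\cite{KM}, and we claim no priority for this device.

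\paragraph{Plan of the paper} In Section~\ref{sec:steep} we construct the ordered family of steepest entire solutions. Theorem~\ref{th:main} is deduced in Section~\ref{sec:existence}. Section~\ref{sec:discussion}, which is not needed for the theorem, explains what the argument gives when no decomposition is assumed.

\section{Maximum principle and critical solutions}\label{sec:steep}

The only results that we take for granted are the following textbook facts~\cite{LSU,PW}.
\begin{itemize}
\item \emph{Cauchy problem.} A Lipschitz datum between $0$ and $p$ generates a unique solution, which is continuous for $t\ge0$ and classical for $t>0$. Ordered data generate ordered solutions.
\item \emph{Strong maximum principle.} Let $I$ be an open interval. If the difference of two solutions is nonnegative on $[t_0,t_1]\times I$ and vanishes at a point of $\{t_1\}\times I$, where $t_0<t_1$, then it vanishes on $[t_0,t_1]\times I$.
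\item \emph{Interior estimates.} There is $M>0$ such that $|\partial_x v|\le M$ for every entire solution $v$. Any sequence of solutions defined for $t>-s_n$, with $s_n\to+\infty$, has a subsequence converging locally uniformly to an entire solution.
\end{itemize}

\subsection{A two-point maximum principle}

We say that $\varphi:\R\to\R$ has an \textbf{upcrossing} if $\varphi(x_1)<0<\varphi(x_2)$ for some $x_1<x_2$. The absence of upcrossings is preserved by pointwise limits. We write $z^\pm=\max\{\pm z,0\}$, and we fix
$$\lambda>\max_{0\le u\le p(x)}|\partial_u f(x,u)|+\max\,(a+|a'|).$$

\begin{lemma}\label{lem:two-point}
Let $w$ be the difference of two solutions defined for $t\ge0$.
\begin{enumerate}[$(i)$]
\item If $w(0,\cdot)$ has no upcrossing, then $w(t,\cdot)$ has none for any $t>0$.
\item For all $t>0$, one has $|w(t,0)|\le e^{\lambda t}\sup_{x}\big(|w(0,x)|/\cosh x\big)$.
\end{enumerate}
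\end{lemma}

\begin{proof}
We have $\partial_t w=\partial_x(a\partial_x w)+gw$ with $|g|\le\max|\partial_u f|$. The function $z=e^{-\lambda t}w/\cosh x$ tends to $0$ as $t+|x|\to+\infty$, and it solves
$$\partial_t z=a\,\partial_{xx}z+(a'+2a\tanh x)\,\partial_x z-(\lambda-g-a-a'\tanh x)\,z .$$
The last bracket is positive. Therefore, for $t>0$,
\begin{equation}\label{peak}
\partial_t|z|<0\quad\mbox{at every positive local maximum of } |z(t,\cdot)|.
\end{equation}
In particular $|z|$ reaches its maximum at $t=0$, which gives $(ii)$.

To prove $(i)$, consider
$$Z(t,x_1,x_2)=z^-(t,x_1)\,z^+(t,x_2),\qquad t\ge0,\quad x_1\le x_2 .$$
We must show that $Z\equiv0$. This continuous function vanishes for $t=0$, on the diagonal $x_1=x_2$, and at infinity. If $Z\not\equiv0$, it thus has a positive maximum at a point where $t>0$ and $x_1<x_2$. Varying $x_1$ and $x_2$ separately, we see that both are points of positive local maximum of $|z(t,\cdot)|$. By \eqref{peak}, both factors of $Z$ have a negative time derivative there. Hence $\partial_t Z<0$ at an interior maximum, which is absurd.
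\end{proof}

\subsection{The ordered family of critical solutions}

\begin{definition}\label{def:critical}
An entire solution $W$ is \textbf{critical} if $W(t,\cdot)-v(t,\cdot)$ has no upcrossing, for every entire solution $v$ and every $t\in\R$. The set of critical solutions is denoted by $\K$.
\end{definition}

The set $\K$ contains $0$ and $p$. It is invariant under the shifts
$$(t,x)\mapsto(t+\tau,x+nL),\qquad \tau\in\R,\quad n\in\Z,$$
because the set of entire solutions is. It is closed, hence compact, for locally uniform convergence.

\begin{lemma}\label{lem:order}
\begin{enumerate}[$(i)$]
\item A critical solution is steeper than every entire solution.
\item Two critical solutions which agree at one point of $\R^2$ are identical. Thus two distinct critical solutions are strictly ordered on the whole of $\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $W\in\K$ and let $v$ be entire. After a time shift of $v$, we may take $t_2=t_1$ in Definition~\ref{def:steep}, so that $w=W-v$ vanishes at $(t_1,x_1)$. Suppose that $w(t_1,x_2)>0$ for some $x_2>x_1$. Then $w(\cdot,x_2)>0$ on some interval $[t_0,t_1]$ with $t_0<t_1$. As there is no upcrossing, $w\ge0$ on $[t_0,t_1]\times(-\infty,x_2)$. By the strong maximum principle $w$ vanishes on this set, and by continuity $w(t_1,x_2)=0$, a contradiction. Likewise, $w(t_1,x_2)<0$ with $x_2<x_1$ would give $w\le0$, hence $w=0$, on some set $[t_0,t_1]\times(x_2,+\infty)$, which is again impossible.

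$(ii)$ Let $w$ be the difference of two critical solutions, with $w(t_1,x_1)=0$, and let $t_0<t_1$. Neither $w(t_0,\cdot)$ nor $-w(t_0,\cdot)$ has an upcrossing, so we may assume that $w(t_0,\cdot)\ge0$. The comparison principle and the strong maximum principle give $w(t_0,\cdot)\equiv0$. Hence $w\equiv0$ for $t\ge t_0$, and $t_0$ is arbitrary.
\end{proof}

We now show that $W(0,0)$ takes all values in $[0,p(0)]$ as $W$ ranges over $\K$. For $y\in\R$, let $u(t,x;y)$ be the solution whose initial datum is the ramp
$$u(0,x;y)=\min\{p(x),\,M(y-x)^+\}.$$
By comparison and uniqueness,
\begin{equation}\label{shift}
u \mbox{ is nondecreasing in } y,\qquad u(t,x+L;y)=u(t,x;y-L).
\end{equation}
Let $s>0$ and $\ell=\|p\|_\infty/M$. Lemma~\ref{lem:two-point}\,$(ii)$ shows that $y\mapsto u(s,0;y)$ is continuous, and that
\begin{equation}\label{tails}
u(s,0;-y)\le\frac{\|p\|_\infty e^{\lambda s}}{\cosh y},\qquad
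p(0)-u(s,0;\ell+y)\le\frac{\|p\|_\infty e^{\lambda s}}{\cosh y}\qquad (y\ge0).
\end{equation}
For each $\alpha\in(0,p(0))$ and $s>0$, we can therefore choose $y_\alpha(s)\in\R$ such that
$$u(s,0;y_\alpha(s))=\alpha .$$

\begin{lemma}\label{lem:family}
For each $\alpha\in(0,p(0))$ there is a unique $W_\alpha\in\K$ with $W_\alpha(0,0)=\alpha$, and
\begin{equation}\label{limit}
u(s+t,x;y_\alpha(s))\to W_\alpha(t,x)\quad\mbox{as } s\to+\infty,
\end{equation}
locally uniformly in $\R^2$. Moreover, every $W\in\K$ satisfies
\begin{equation}\label{mono}
W(t,x+L)\le W(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be an entire solution. Since $0\le v\le p$, wherever the difference $u(0,x;y)-v(-s,x)$ is nonzero, it has the strict sign of $M(y-x)-v(-s,x)$. The latter is nonincreasing in $x$, so the former has no upcrossing. By Lemma~\ref{lem:two-point}\,$(i)$, neither has $u(s+t,\cdot\,;y)-v(t,\cdot)$ for $t\ge-s$.

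It follows that every subsequential limit of the left-hand side of \eqref{limit} is critical, and it equals $\alpha$ at the origin. By Lemma~\ref{lem:order}\,$(ii)$ there is at most one such solution, and the interior estimates give \eqref{limit}. By the same lemma, $\K$ consists of $0$, $p$ and the $W_\alpha$, so \eqref{mono} follows from \eqref{shift}.
\end{proof}

\section{Existence of a minimal terrace}\label{sec:existence}

\subsection{The platforms}

Let $\PP$ be the set of periodic critical solutions. It contains $0$ and $p$, and it is strictly ordered. The next lemma is the only place where decompositions are used.

\begin{lemma}\label{lem:platforms}
Every element of $\PP$ belongs to every decomposition between $0$ and $p$.
\end{lemma}

\begin{proof}
Let $r\in\PP$, and let $(q_j)_j$ be a decomposition with waves $V_j$. Suppose that $q_j(x)<r(t,x)<q_{j-1}(x)$ for some $j$ and some $(t,x)$. Then $(r-V_j)(t,x+nL)$ has a negative limit as $n\to-\infty$ and a positive limit as $n\to+\infty$. This gives an upcrossing, which is impossible. So the graph of $r$ lies in the union of the graphs of the $q_j$, which are closed and disjoint. Being connected, it is one of them.
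\end{proof}

\subsection{The waves}

\begin{lemma}\label{lem:wave}
Let $q<q'$ be stationary elements of $\PP$, with no element of $\PP$ strictly between them. Then, for some $\alpha\in(q(0),q'(0))$, the solution $W_\alpha$ is a wave connecting $q$ to $q'$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:order}\,$(ii)$ and~\ref{lem:family}, the set $\G=\{W\in\K : q<W<q'\}$ consists of the $W_\alpha$ with $q(0)<\alpha<q'(0)$. Let $W\in\G$. By \eqref{mono} and the compactness of $\K$, the shifts $W(\cdot,\cdot+nL)$ converge in $\K$ as $n\to\pm\infty$. The limits are periodic, and they lie between $q$ and $W$, and between $W$ and $q'$, respectively. Hence, locally uniformly,
\begin{equation}\label{ends}
\lim_{n\to+\infty}W(t,x+nL)=q(x),\qquad \lim_{n\to-\infty}W(t,x+nL)=q'(x).
\end{equation}

If some $W\in\G$ is stationary, then by \eqref{ends} it is a wave with speed $0$. Indeed, writing $W=q+\theta\,(q'-q)$, we can take $\Phi(\xi,x)=q(x)+\theta(\xi)(q'(x)-q(x))$.

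Assume now that $\G$ has no stationary element, and take any $W\in\G$. The function $W(\cdot,0)$ is not constant, for otherwise $W$ would equal all its time shifts by Lemma~\ref{lem:order}\,$(ii)$. Pick $t_0$ with $\partial_tW(t_0,0)\ne0$. By the same lemma, for all small $h>0$, the difference $W(\cdot+h,\cdot)-W$ has the sign of $\partial_tW(t_0,0)$ on the whole of $\R^2$. Thus $W$ is strictly monotone in time. Its limits as $t\to\pm\infty$ are distinct, stationary and critical. As they are not in $\G$, they are $q$ and $q'$, in some order.

In particular $W(\cdot,L)$ takes every value in $(q(0),q'(0))$, so that $W(T,L)=W(0,0)$ for some $T\in\R$. Lemma~\ref{lem:order}\,$(ii)$ turns this equality into
$$W(t+T,x+L)\equiv W(t,x),$$
and $T\ne0$ because $W\notin\PP$. Set $c=L/T$ and $\Phi(\xi,x)=W((x-\xi)/c,x)$. Then $W(t,x)=\Phi(x-ct,x)$, the function $\Phi$ is periodic in $x$, and
$$\Phi(\xi+nL,x)=W((x-\xi)/c,\,x+nL).$$
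Applying \eqref{ends} with $(\xi,x)\in[0,L]^2$, we obtain the required limits of $\Phi$.
\end{proof}

\subsection{The order of the speeds}

The idea is that $y_\alpha(s)$ must recede at the speed of $W_\alpha$ in order to keep the level $\alpha$ at the origin, while $y_\alpha(s)$ is increasing in $\alpha$. To make this precise, let $\tau>0$ and $m\in\Z$. By \eqref{shift} and \eqref{limit},
$$u(s+\tau,0;y_\alpha(s)-mL)\to W_\alpha(\tau,mL)\quad\mbox{as } s\to+\infty .$$
The nondecreasing function $u(s+\tau,0;\cdot)$ equals $\alpha$ at $y_\alpha(s+\tau)$. Therefore
\begin{equation}\label{drift}
\begin{array}{l}
W_\alpha(\tau,mL)>\alpha\ \Longrightarrow\ y_\alpha(s+\tau)<y_\alpha(s)-mL\ \mbox{ for all large } s,\vspace{3pt}\\
W_\alpha(\tau,mL)<\alpha\ \Longrightarrow\ y_\alpha(s+\tau)>y_\alpha(s)-mL\ \mbox{ for all large } s.
\end{array}
\end{equation}

\begin{lemma}\label{lem:speeds}
Let $W_\alpha$ and $W_\beta$ be two waves given by Lemma~\ref{lem:wave}, with speeds $c_\alpha$ and $c_\beta$. If $\alpha>\beta$, then $c_\alpha\le c_\beta$.
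\end{lemma}

\begin{proof}
Suppose that $c_\beta<c<c_\alpha$ for some $c$, and let $m=\lfloor c\tau/L\rfloor$. As $\tau\to+\infty$,
$$(m+1)L-c_\alpha\tau\to-\infty,\qquad mL-c_\beta\tau\to+\infty .$$
At $x=0$, the upper state of $W_\alpha$ is larger than $\alpha$ and the lower state of $W_\beta$ is smaller than $\beta$. We can thus fix $\tau$ so large that
$$W_\alpha(\tau,(m+1)L)>\alpha,\qquad W_\beta(\tau,mL)<\beta .$$
By \eqref{drift}, the function $d=y_\alpha-y_\beta$ satisfies $d(s+\tau)<d(s)-L$ for all large $s$, and so it takes negative values. But $\alpha>\beta$ and \eqref{shift} imply that $d>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ hold by definition. Assume $(1)$. By Lemma~\ref{lem:platforms}, the set $\PP$ consists of finitely many stationary solutions
$$p=p_0>p_1>\dots>p_N=0 .$$
For $1\le k\le N$, Lemma~\ref{lem:wave} provides a wave $U_k=W_{\alpha_k}$ connecting $p_k$ to $p_{k-1}$. Since $\alpha_1>\dots>\alpha_N$, Lemma~\ref{lem:speeds} gives $c_1\le\dots\le c_N$, and we have a terrace.

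All the $p_k$ and $U_k$ are critical, hence steeper than every entire solution by Lemma~\ref{lem:order}\,$(i)$. In particular, $U_k$ is steeper than every wave connecting $p_k$ to $p_{k-1}$. By Lemma~\ref{lem:platforms}, each $p_k$ belongs to every decomposition, and so it is a platform of every terrace connecting $0$ to $p$. Our terrace is therefore minimal, and $(3)$ holds. \hfill\rule{0.5em}{0.5em}

\section{Discussion on the case without a decomposition}\label{sec:discussion}

The decomposition served to show that $\PP$ is finite and that its elements are stationary. The first property can fail, as it does when $f\equiv0$. The second one always holds.

\begin{proposition}\label{prop:general}
Every element of $\PP$ is stationary. Consequently, the three assertions of Theorem~\ref{th:main} hold if and only if $\PP$ is finite.
\end{proposition}

\begin{proof}
Let $W_\alpha$ be periodic, and suppose that $W_\alpha(\tau,0)\ne\alpha$ for some $\tau>0$. Then the same line of \eqref{drift} applies for all $m\in\Z$, so that $y_\alpha(s+\tau)-y_\alpha(s)$ tends to $-\infty$ or to $+\infty$ as $s\to+\infty$. Hence $|y_\alpha(n\tau)|/n\to+\infty$. However, \eqref{tails} gives $|y_\alpha(s)|\le\lambda s+C$, with $C$ independent of $s$. Thus $W_\alpha(\tau,0)=\alpha$ for all $\tau>0$, and $W_\alpha$ is stationary by Lemma~\ref{lem:order}\,$(ii)$.

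If $\PP$ is finite, it is now a decomposition by Lemma~\ref{lem:wave}. The converse follows from Lemma~\ref{lem:platforms}.
\end{proof}

For any equation \eqref{E}, then, $\{r(0): r\in\PP\}$ is a compact subset of $[0,p(0)]$. By Lemmas~\ref{lem:wave} and~\ref{lem:speeds}, each of its complementary intervals carries a critical wave, and the speeds of these waves are ordered as in a terrace. This is a periodic analogue of the minimal systems of waves known for homogeneous equations; see~\cite{Polacik}.

We also recover the criterion of~\cite[Proposition~1.10]{GM}, which is obtained there from Weinberger's existence theorem for monostable waves~\cite{Weinberger}. Let $p=q_0>\dots>q_J=0$ be periodic stationary solutions, with no periodic stationary solution strictly between two consecutive ones. Any $r\in\PP$ is stationary, so it must meet some $q_j$ at a point $x_1$, and then at all the points $x_1+nL$. As $r$ is steeper than $q_j$, this forces $r\equiv q_j$. Hence $\PP$ is finite, and a minimal terrace exists.

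\end{document}
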